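# Two DGLAP chains as an exact form of the BFKL ladder

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jung, Jönsson and Küster found that a Monte Carlo model with two DGLAP chains, one from the proton and one from a resolved virtual photon, describes HERA data which had been taken as a sign of BFKL dynamics. They suggested that the model might approximate the BFKL ladder over the HERA range. Here it is shown that the two-chain structure is exact at every $x$. The leading logarithmic ladder, differential in the scale and rapidity of its hardest propagator, equals two DGLAP evolutions with the resummed gluon anomalous dimension, multiplied by an explicit hard factor. This factor has no singularity that could produce a rise with energy. A simplified hard factor reproduces the BFKL forward jet cross section for $0.5<p_T^2/Q^2<2$ with a relative error below $0.31\,(x/x_{jet})^{2.37\bar\alpha_s}$. Chains of any finite order fail asymptotically, by a calculated amount. The rapidity of the hardest jet separates lowest order chains from the full ladder.

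## 1 Introduction

Forward jets in deep inelastic scattering (DIS) were proposed [1] as a way to isolate BFKL evolution [2]. The measured cross sections exceed the predictions of a single chain ordered in transverse momentum $k_T$. Jung, Jönsson and Küster [3] showed that a second chain, which starts from a resolved virtual photon, removes this deficit and several others. They conjectured that the two descriptions may be indistinguishable at HERA.

Later comparisons have not settled the matter. The resolved contribution was calculated to next-to-leading order [4]. H1 found that the model does well for inclusive forward jets but fails for events with two further jets [5]. A recent review still regards the success of BFKL as inconclusive because of the resolved photon alternative [6].

Several theoretical connections are known. In the Linked Dipole Chain model a chain with one maximum of $k_T$ is a resolved photon event, and chains with several maxima contain several hard collisions [7]. In the collinear model, which keeps two poles of the BFKL kernel, the Green function factorizes exactly, and for the full kernel factorization holds up to higher twist [8]. The leading twist part of the ladder obeys a DGLAP equation [9,10], and the individual higher twist terms fall with energy [11]. Ladders with momentum cutoffs have been treated with Wiener–Hopf and related methods [12].

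In this work the full leading logarithmic kernel is kept, with all twists and any number of maxima. We obtain:

1. an exact two-chain formula, differential in the scale and rapidity of the hard scattering (Section 2);
2. a bound at finite energy on the difference between a simple two-chain model and the BFKL forward jet cross section (Section 3);
3. two calculable differences between chains of finite order and the full ladder (Section 4).

The main tools are borrowed. They are the description of the ladder as a Lévy process [13] and the Wiener–Hopf factorization of such processes [14]. Product formulae for the Wiener–Hopf factors of the relevant family of processes are given in [15]. To our knowledge the three results listed above are new. All derivations are analytic, and no simulation or fit to data is made.

## 2 Resolved Photons and the BFKL Ladder

Let $\bar\alpha_s=3\alpha_s/\pi$ and $\eta=\bar\alpha_s\ln(x_{jet}/x)$. The Laplace variable conjugate to $\eta$ is $\omega$, so that intercepts are measured in units of $\bar\alpha_s$. A propagator has $t=\ln k_T^2$. The ladder runs from $t_a$ at the forward jet to $t_b$ at the quark pair of the photon.

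In the symmetric normalization, an emission which changes $t$ by $s$ and the azimuth by $\phi$ has the weight per unit $\eta$

$$
\rho(s,\phi)=\frac{1}{4\pi[\cosh(s/2)-\cos\phi]},\qquad w(s)=\int d\phi\,\rho=\frac1{2\sinh(|s|/2)} .
\tag{1}
$$

With a resolution $|s|>\epsilon$, a propagator of rapidity length $\ell$ has the weight $e^{-v\ell}$, where $v=\int_{|s|>\epsilon}w\,ds-\chi_0$ and $\chi_0=4\ln2$.

For $\epsilon\to0$ the sum over ladders is $e^{\chi_0\eta}$ times the probability law of a symmetric Lévy process $X_\eta=t-t_a$ with jump density $w$ [13]. The Green function $G(\eta,s)$, with $s=t_b-t_a$, has the transform

$$
\int ds\,e^{-(\gamma-1/2)s}\,G(\eta,s)=e^{\eta\chi(\gamma)},\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\tag{2}
$$

We write $z=\gamma(1-\gamma)$, which equals $\frac14+\nu^2$ on the line $\gamma=\frac12+i\nu$. The series for $\psi$ gives

$$
\chi=\sum_{n\ge0}\left[\frac{2n+1}{z+n(n+1)}-\frac2{n+1}\right].
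\tag{3}
$$

Thus both $\chi$ and $\chi-1/z$ are decreasing convex functions of $z>0$. The recurrence for $\psi$ gives

$$
\chi(-\tfrac12+i\nu)=\chi(\tfrac12+i\nu)-\frac{1+2i\nu}{\frac14+\nu^2},
$$

and therefore

$$
{\rm Re}\,\chi(-\tfrac12+i\nu)\le-\Delta,\qquad \Delta=4-4\ln2\simeq1.227 .
\tag{4}
$$

In any vertical strip, ${\rm Re}\,\chi=-2\ln|{\rm Im}\,\gamma|+O(1)$ at large $|{\rm Im}\,\gamma|$. This justifies the contour shifts below.

The resummed gluon anomalous dimension [9] is the solution of $\chi(\gamma_L)=\omega$ which vanishes at large $\omega$:

$$
\gamma_L(\omega)=\sum_{n\ge1}\frac{g_n}{\omega^n}=\frac1\omega+\frac{2\zeta(3)}{\omega^4}+\frac{2\zeta(5)}{\omega^6}+\dots
\tag{5}
$$

The series $\gamma\chi(\gamma)=1+2\sum_{k\ge1}\zeta(2k+1)\gamma^{2k+1}$ has non-negative coefficients, is aperiodic and has radius 1. Also $\chi'(\frac12)=0$. The singular inversion theorem [16] then gives, for some $c>0$,

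$$
g_n\ge0,\qquad g_n\chi_0^{-n}\sim c\,n^{-3/2},\qquad \sum_n g_n\chi_0^{-n}=\tfrac12 .
\tag{6}
$$

DGLAP evolution over an interval $s$ of $\ln k_T^2$ produces the density $\theta(s)e^{\gamma_Ls}$. Its derivative and the transform of that derivative are

$$
d(\omega,s)=\delta(s)+\theta(s)\gamma_Le^{\gamma_Ls},\qquad D(\omega,\gamma)=\int ds\,e^{-\gamma s}d(\omega,s)=\frac{\gamma}{\gamma-\gamma_L(\omega)} .
$$

Let two such chains meet at the hard scale $\tau=\ln\mu^2$, and put $s_1=\tau-t_a$ and $s_2=\tau-t_b$. The gluon exchange cross section $d\mu^2/\mu^4$ supplies the factor $e^{-(s_1+s_2)/2}$. A *two-chain model* with hard factor $h(\omega)$ is therefore

$$
G_2(\omega,s)=h(\omega)\int ds_1ds_2\;\delta(s-s_1+s_2)\,e^{-(s_1+s_2)/2}\,d(\omega,s_1)\,d(\omega,s_2).
$$

Its transform in $s$ is

$$
\hat G_2(\omega,\gamma)=h(\omega)\,D(\omega,\gamma)\,D(\omega,1-\gamma).
\tag{7}
$$

After convolution with the photon impact factor, the term $s_2=0$ contains the direct process and the scattering of a quark from the photon. The terms with $s_2>0$ add gluon evolution on the photon side. We call the choice $\gamma_L\to1/\omega$, $h=1/\omega$ the *lowest order model*. It is the fixed coupling, small $x$ idealization of the model of [3].

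### 2.1 Choice of Scale

We define $\mu$ event by event as the transverse momentum of the hardest propagator. Then every ladder belongs to exactly one pair of chains.

To see this, keep $\epsilon>0$ and allow any non-negative symmetric emission density and any virtual term $v(k)$. A running coupling with an infrared prescription is included. Propagators of equal modulus occur only on a set of measure zero.

Starting from either end, call a propagator a *record* if it is harder than all earlier ones. Let $P(\ell;k\to k')$ be the total weight of the segments of length $\ell$ which begin with the propagator $k$, continue with any number of propagators softer than $k$, and end with an emission producing $k'$, where $|k'|>|k|$.

Cutting at the records divides each side of the hardest propagator uniquely into such segments, and the weights multiply. The sum over one side therefore obeys

$$
u(\eta;k_0\to k)=\delta(\eta)\,\delta(k-k_0)+\int_0^\eta d\ell\int_{|k'|<|k|}dk'\;u(\eta-\ell;k_0\to k')\,P(\ell;k'\to k),
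$$

where $dk=dt\,d\phi$. The whole ladder is

$$
G=\int dk\int_{\eta_1+\eta_2\le\eta}d\eta_1d\eta_2\;u(\eta_1;k_a\to k)\;e^{-v(k)(\eta-\eta_1-\eta_2)}\;u(\eta_2;k_b\to k).
\tag{8}
$$

Both evolutions are strictly ordered in $k_T$ and have the same non-negative kernel. Unordered emissions appear only inside $P$, as higher order corrections to a splitting.

Equation (8) is the classical decomposition of a random walk at its records. It only relabels phase space, so it remains true when any function of the emitted momenta is inserted. It remains to relate $u$ to ordinary DGLAP evolution.

### 2.2 Parton Distribution Functions

We return to fixed coupling and $\epsilon=0$. Let $\eta_1$ and $\eta_2$ be the distances of the maximum from the two ends. Let $M$ be the sum over ladders of all lengths, weighted with

$$
\exp\Big\{-\sum_{i=1,2}\big[\omega_i\eta_i+(\gamma_i-\tfrac12)s_i\big]\Big\}.
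$$

It determines the joint distribution of the scale and rapidity of the hard scattering for all end momenta.

**Result 1.** *For ${\rm Re}\,\omega_i>\chi_0$ and ${\rm Re}\,\gamma_i>\frac12$,*

$$
M=D(\omega_1,\gamma_1)\;\big[\,C(\omega_1,\gamma_1)\,C(\omega_2,\gamma_2)\,\big]\;D(\omega_2,\gamma_2),
\tag{9}
$$

*where*

$$
\ln C(\omega,\gamma)=-\lim_{R\to\infty}\int_{-R}^{R}\frac{d\nu}{2\pi}\,\frac{\ln[\omega-\chi(-\frac12+i\nu)]}{\gamma+\frac12-i\nu}.
\tag{10}
$$

*The function $C$ is analytic and has no zeros for ${\rm Re}\,\omega>-\Delta$, ${\rm Re}\,\gamma>-\frac12$.*

The last statement gives (9) its content. The hard factor in square brackets contains no leading twist collinear pole and no singularity with ${\rm Re}\,\omega\ge0$. The BFKL singularity at $\omega=\chi_0$ lies entirely in the two DGLAP chains.

*Derivation.* We use the Wiener–Hopf theorem in the following form [14]. Let a Lévy process which is not compound Poisson be stopped at an independent exponential time of rate $q$. Then $(\eta_1,s_1)$ and $(\eta_2,s_2)$ are independent. For $\alpha,\beta\ge0$,

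$$
E\,e^{-\alpha\eta_1-\beta s_1}=\frac{\kappa(q,0)}{\kappa(q+\alpha,\beta)},\qquad 
\ln\kappa(\alpha,\beta)=\int_0^\infty\frac{d\eta}{\eta}\,E\big[e^{-\eta}-e^{-\alpha\eta-\beta X_\eta};\,X_\eta>0\big].
$$

The second pair obeys the same formula with $X$ replaced by $-X$.

Our process is symmetric. It has a density, because its jump measure is infinite and absolutely continuous. Hence $X_\eta>0$ with probability $\frac12$, and $\kappa(q,0)=\sqrt q$.

Take real arguments, $0<q<\min_i\omega_i-\chi_0$, and put $\alpha_i=\omega_i-\chi_0-q$ and $\beta_i=\gamma_i-\frac12$. Then $M$ is $1/q$ times the product of the two expectation values. The factors of $q$ cancel, leaving $M=U(\omega_1,\gamma_1)\,U(\omega_2,\gamma_2)$ with

$$
\ln U=\int_0^\infty\frac{d\eta}\eta\Big[e^{-\omega\eta}A(\eta)-\tfrac12e^{-\eta}\Big],
\tag{11}
$$

$$
A(\eta)=\int_0^\infty ds\,e^{-(\gamma-1/2)s}G(\eta,s)=\int_{{\rm Re}\,\gamma'=1/2}\frac{d\gamma'}{2\pi i}\,\frac{e^{\eta\chi(\gamma')}}{\gamma-\gamma'} .
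$$

The last integral converges absolutely for $\eta>0$. Moving its contour to ${\rm Re}\,\gamma'=-\frac12$ gives $A=A_0+A_1$, where $A_0$ is the residue at $\gamma'=0$ and $A_1$ is the new line integral.

For large $\omega$ we expand $A_0$ in $\eta$ and integrate term by term:

$$
\int_0^\infty\frac{d\eta}{\eta}e^{-\omega\eta}A_0=\sum_{n\ge1}\frac1{n\,\omega^n}\,\mathop{\rm Res}_{\gamma'=0}\frac{\chi(\gamma')^n}{\gamma-\gamma'}=\ln\frac{\gamma}{\gamma-\gamma_L(\omega)} .
$$

The second equality is Lagrange's inversion formula for the function $-\ln(\gamma-\gamma')$. This part of (11) is $\ln D$.

For the remaining part put $b=\gamma+\frac12$ and

$$
\xi_\pm=\omega-\chi(-\tfrac12\pm i\nu),\qquad f_\pm=e^{-\xi_\pm\eta}-e^{-\eta}.
$$

Pairing $\nu$ with $-\nu$ gives

$$
e^{-\omega\eta}A_1-\tfrac12e^{-\eta}=\int_0^\infty\frac{d\nu}{2\pi}\,\frac{b\,(f_++f_-)+i\nu\,(f_+-f_-)}{b^2+\nu^2}.
$$

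Let $m=\min(1,{\rm Re}\,\omega+\Delta)$. By (4),

$$
|f_\pm|\le|\xi_\pm-1|\,\eta\, e^{-m\eta},\qquad |f_+-f_-|\le|\xi_+-\xi_-|\,\eta\, e^{-m\eta}.
$$

At large $\nu$ we have $\xi_\pm=O(\ln\nu)$ and $\xi_+-\xi_-=O(1/\nu)$. The double integral over $d\nu\,d\eta/\eta$ therefore converges absolutely and locally uniformly for ${\rm Re}\,\omega>-\Delta$ and ${\rm Re}\,b>0$. It is analytic there, and its exponential has no zeros.

Integrating first over $\eta$, with $\int_0^\infty f_\pm\,d\eta/\eta=-\ln\xi_\pm$, gives (10). Thus $U=DC$ for large real $\omega$, and (9) follows by analytic continuation. ∎

### 2.3 Kinematic Constraint

A large part of the higher order corrections is commonly included through the shifted kernel [17]

$$
\chi_a=2\psi(1)-\psi(\tilde\gamma)-\psi(1+a-\tilde\gamma),\qquad \tilde\gamma=\gamma+\frac a2,\qquad a=\bar\alpha_s\omega .
$$

It corresponds to multiplying $w(s)$ by $e^{-a|s|/2}$. For fixed $a>0$, treated as independent of $\omega$, this is again a symmetric jump density. On the line $\tilde\gamma=-\frac12+i\nu$,

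$$
{\rm Re}\,\chi_a=2\psi(1)-{\rm Re}\,\psi(\tfrac32+i\nu)-{\rm Re}\,\psi(\tfrac32+a-i\nu)\le-\Delta\qquad({\rm Re}\,a\ge0).
$$

The large $\nu$ estimates for $\xi_\pm$ are unchanged and are locally uniform in $a$.

The derivation above therefore applies, and we may set $a=\bar\alpha_s\omega$ at the end. For $\omega_1=\omega_2=\omega$, equations (9) and (10) hold with $\gamma_i\to\tilde\gamma_i$ and $\chi\to\chi_a$, where $\gamma_L$ is now the root of $\chi_a=\omega$ near $\tilde\gamma=0$. The hard factor is analytic for ${\rm Re}\,\omega>0$. Here too the singularity responsible for the power growth belongs to the two chains.

## 3 Forward Jets

The hard factor in (9) depends on the ratios of the transverse momenta. For inclusive forward jets it can be replaced by a function of $\omega$ alone, as in (7). We choose

$$
h(\omega)=-\frac{1-2\gamma_L}{\gamma_L(1-\gamma_L)\,\chi'(\gamma_L)}=\frac1\omega\left[1-\frac1\omega-\frac1{\omega^2}+\frac{6\zeta(3)-1}{\omega^3}+\dots\right].
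\tag{12}
$$

This gives (7) the same residue at $\gamma=\gamma_L$ as the BFKL solution $1/(\omega-\chi)$. There is no adjustable parameter. Let $\hat G_2(\eta,\gamma)$ be the inverse Laplace transform of (7) with this choice.

The leading logarithmic forward jet cross section, integrated over azimuth, is [1,18]

$$
\sigma_{BFKL}=\mathcal N\int d\nu\;W(\nu)\cos(\nu L)\,e^{\eta\chi(1/2+i\nu)},\qquad L=\ln\frac{Q^2}{p_T^2},
$$

$$
W(\nu)=\frac{\sinh\pi\nu}{\nu\cosh^2\pi\nu}\;\frac{\frac94+\nu^2+\lambda(\frac12+2\nu^2)}{1+\nu^2}.
$$

Here $0\le\lambda\le1$ is the ratio of the longitudinal and transverse photon fluxes. The positive factor $\mathcal N$ contains the parton density of the proton and does not depend on $\nu$. We define $\sigma_2$ by replacing $e^{\eta\chi}$ with $\hat G_2$.

**Result 2.** *For all $\eta\ge0$ and all real $\nu$,*

$$
\Big|e^{\eta\chi(1/2+i\nu)}-\hat G_2(\eta,\tfrac12+i\nu)\Big|\le\sqrt{\tfrac8{15}}\;\big(\tfrac14+\nu^2\big)\,e^{-\Delta\eta}.
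\tag{13}
$$

*For $0.5\le p_T^2/Q^2\le2$ and $0\le\lambda\le1$,*

$$
\left|\frac{\sigma_2}{\sigma_{BFKL}}-1\right|\le0.31\,e^{-2.37\,\eta}.
\tag{14}
$$

*Derivation of (13).* Put $z'=\gamma'(1-\gamma')$ and

$$
f(\gamma')=\frac{(1-2\gamma')\,z}{z'\,(z-z')}=\frac1{\gamma'}-\frac1{1-\gamma'}+\frac1{\gamma-\gamma'}+\frac1{1-\gamma-\gamma'} .
$$

For large $\omega$, the only pole of $f/(\omega-\chi)$ inside the circle $|\gamma'|=\frac14$ is $\gamma_L$. The pole of $f$ at the origin is cancelled by that of $\chi$. The residue at $\gamma_L$ is (7) with the factor (12). Hence

$$
\hat G_2(\eta,\gamma)=\mathop{\rm Res}_{\gamma'=0}\;f(\gamma')\,e^{\eta\chi(\gamma')}.
$$

Now integrate $fe^{\eta\chi}$ around the strip $-\frac12<{\rm Re}\,\gamma'<\frac32$. The integrand is odd under $\gamma'\to1-\gamma'$. The two sides of the strip therefore contribute equally, and so do the residues at 0 and 1. The poles at $\gamma$ and $1-\gamma$ together give $-2e^{\eta\chi(\gamma)}$. It follows that

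$$
e^{\eta\chi(\gamma)}-\hat G_2(\eta,\gamma)=\int_{{\rm Re}\,\gamma'=-1/2}\frac{d\gamma'}{2\pi i}\,f(\gamma')\,e^{\eta\chi(\gamma')} .
\tag{15}
$$

For $\gamma'=-\frac12+iy$,

$$
|f|=\frac{2z\,B(y)}{\sqrt{[1+(y-\nu)^2][1+(y+\nu)^2]}},\qquad B(y)=\sqrt{\frac{1+y^2}{(\frac14+y^2)(\frac94+y^2)}} .
$$

We use (4), the inequality between geometric and arithmetic means, and the evenness of $B$. The modulus of (15) is then at most

$$
\frac{z\,e^{-\Delta\eta}}{\pi}\int dy\,\frac{B(y)}{1+(y-\nu)^2}.
$$

The integral is a convolution of two even functions which decrease away from the origin, so it is largest at $\nu=0$. There the Cauchy–Schwarz inequality bounds it by

$$
\left[\int\frac{dy}{\frac14+y^2}\int\frac{dy}{(1+y^2)(\frac94+y^2)}\right]^{1/2}=\left[2\pi\cdot\frac{4\pi}{15}\right]^{1/2}=\pi\sqrt{\frac8{15}} .
$$

This proves (13).

*Derivation of (14).* Let $\langle\cdot\rangle$ be the normalized average with weight $W$. Write $W=Sr$, with $S=\sinh\pi\nu/(\nu\cosh^2\pi\nu)$. Two standard integrals are

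$$
\int_0^\infty S\,d\nu=\frac{4\mathcal G}{\pi},\qquad\int_0^\infty\nu^2S\,d\nu=\frac1{2\pi},
$$

where $\mathcal G=0.91596\ldots$ is Catalan's constant. The mean of $\nu^2$ with weight $S$ is thus $1/(8\mathcal G)<0.137$.

For $\lambda=0$ the factor $r$ decreases with $\nu^2$ and lowers this mean. For $\lambda=1$ it lies between $\frac{11}4$ and 3, and raises the mean by at most a factor $\frac{12}{11}$. The other weights are convex combinations of these two. Hence $\langle\nu^2\rangle<0.15$ and $\langle z\rangle<0.4$.

We have $\cos\nu L\ge1-\nu^2L^2/2$. Since $e^{\eta\chi}$ decreases with $\nu^2$, Chebyshev's integral inequality gives $\langle\nu^2e^{\eta\chi}\rangle\le\langle\nu^2\rangle\langle e^{\eta\chi}\rangle$. By (3), $e^{\eta\chi}$ is also convex in $z$, so Jensen's inequality applies. For $|L|\le\ln2$ these facts give

$$
\langle\cos(\nu L)\,e^{\eta\chi}\rangle\ge0.963\,\langle e^{\eta\chi}\rangle\ge0.963\,\exp\big(\eta\,\chi|_{z=0.4}\big).
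$$

At $z=\frac14$ the convex function $\chi-1/z$ has the value $-\Delta$ and the slope $16-14\zeta(3)>-0.83$. Therefore

$$
\chi|_{z=0.4}+\Delta\ge2.5-0.83\cdot0.15>2.37 .
$$

We now average (13) with $W$ and divide by the lower bound. Since $\sqrt{8/15}\cdot0.4/0.963<0.31$, we obtain (14). ∎

The rise with energy has not been hidden in $h$. The inverse transform of (12) is the residue of $e^{\eta\chi}(1-2\gamma')/z'$ at the origin. The integral of this function along ${\rm Re}\,\gamma'=\frac12$ vanishes by antisymmetry. The residue is therefore minus the integral along ${\rm Re}\,\gamma'=-\frac12$, which is $O(e^{-\Delta\eta})$ at large $\eta$ by (4). The hard factor falls with the energy of the subprocess.

The cuts used in [3] correspond to $x_{jet}>0.035$. For $\bar\alpha_s=0.21$ and $x$ between $3\cdot10^{-3}$ and $5\cdot10^{-4}$, jets at this threshold have $\eta$ between 0.52 and 0.89. More energetic jets have larger $\eta$. The bound (14) gives:

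| $\eta$ | 0.5 | 0.75 | 1 | 2 |
|---|---|---|---|---|
| relative error at most | 9.5% | 5.3% | 2.9% | 0.3% |

The bound holds pointwise, so it also holds for a bin if the smallest $\eta$ in the bin is used. The agreement improves without limit as $x$ decreases.

## 4 Other tests of the two-chain picture

The structure of two chains cannot be distinguished from the ladder, since (8) and (9) are identities. What can be tested is the order to which the chains are calculated.

### 4.1 Energy dependence at finite order

Consider the moment $\gamma=\frac12$, which is the integral of the Green function over $s$. For the ladder it equals $e^{\chi_0\eta}$. For two chains its Laplace transform is $h/(1-2\gamma_L)^2$.

In the lowest order model this is $\omega/(\omega-2)^2$, and the ratio to BFKL is

$$
(1+2\eta)\,e^{-(4\ln2-2)\eta}.
\tag{16}
$$

This function has a single maximum, at $\eta\simeq0.79$. It stays between 1.35 and 1.41 for $0.5\le\eta\le1.1$. In this moment the two descriptions thus have the same $x$ dependence to $\pm2\%$ over the HERA range, and differ essentially by a normalization. This supports the conjecture of [3]. The agreement is temporary, since (16) tends to zero at large $\eta$.

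More generally, let $\gamma_N$ be the series (5) cut off after $N$ loops. Let $h$ be positive for $\omega>0$ and analytic for ${\rm Re}\,\omega>0$.

**Result 3.** *The rightmost singularity of $h/(1-2\gamma_N)^2$ is at the positive root $\omega_N$ of $\gamma_N(\omega)=\frac12$. One has $\omega_1=\omega_2=\omega_3=2$ and $\omega_N<\chi_0$ for all $N$. For $N\to\infty$,*

$$
\omega_N=\chi_0\left[1-\frac{c_*}N+o(1/N)\right],
$$

*where $c_*\simeq0.854$ solves $\int_0^1dy\,y^{-3/2}(e^{c_*y}-1)=2$.*

*Derivation.* Since $g_n\ge0$, we have $|\gamma_N|<\frac12$ for $|\omega|>\omega_N$. By (6), $\gamma_N(\chi_0)<\frac12$, so $\omega_N<\chi_0$.

Put $p_n=g_n\chi_0^{-n}$ and $\omega=\chi_0e^{-\theta/N}$. The equation $\gamma_N=\frac12$ becomes

$$
\sum_{n\le N}p_n\big(e^{\theta n/N}-1\big)=\sum_{n>N}p_n .
$$

Multiply by $\sqrt N/c$ and use (6). The right side tends to 2. The left side tends to $\int_0^1dy\,y^{-3/2}(e^{\theta y}-1)$ by dominated convergence, the majorant being a multiple of $y^{-1/2}$. The left side and its limit increase strictly with $\theta$, so the roots converge to $c_*$. ∎

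No finite order reaches the BFKL intercept. The resummation of the splitting function in Results 1 and 2 is therefore necessary.

### 4.2 Rapidity of the hardest jet

Select events with equal transverse momenta at the two ends, $t_a=t_b$, and with at least one emission between them. In DIS the momentum at the photon end is that of the quark pair. In hadron collisions both ends are tagged jets. Let $u\in[0,1]$ be the rapidity of the hardest emitted gluon, as a fraction of the interval.

**Result 4.** *In the fixed coupling BFKL ladder, $u$ is uniformly distributed for every $\eta$ and every resolution $\epsilon$. In the lowest order model, in the limit $t_b\to t_a$, its density is proportional to*

$$
1+e^{\eta}\,I_0\big(2\eta\sqrt{u(1-u)}\big).
\tag{17}
$$

*Derivation.* The first part adapts the cyclic argument known for bridges of Lévy processes [19] from the propagators to the emitted gluons.

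The weight of $n$ emissions is $e^{-v\eta}\,\delta(\sum_is_i)\prod_i\rho(s_i,\phi_i)$, which does not depend on their rapidities. The emitted momenta are

$$
q_i^2=2\,e^{(t_{i-1}+t_i)/2}\,[\cosh(s_i/2)-\cos\phi_i].
$$

Shift all rapidities by a common amount modulo $\eta$, keeping $(s_i,\phi_i)$ attached to each emission. The weight is unchanged, and the emissions are permuted cyclically. Because $\sum_i s_i=0$, the propagators next to each emission all change their $t$ by the same constant.

All $q_i$ are thus rescaled by one factor, and the same gluon remains the hardest. Ties have measure zero. The distribution of $u$ is invariant under all shifts modulo 1 and is therefore uniform.

In the lowest order model, a ladder with $n_1\ge1$ rising and $n_2\ge1$ falling steps has the transverse weight

$$
\int_0^\infty ds\,e^{-s}\frac{s^{n_1-1}\,s^{n_2-1}}{(n_1-1)!\,(n_2-1)!}=\binom{n_1+n_2-2}{n_1-1}.
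$$

The two jets of the hard scattering balance each other, and each is counted as the hardest with probability $\frac12$. By Pascal's rule, a gluon with $k$ emissions before it and $l$ after it then has the weight $\frac12\binom{k+l}{k}$. Integrating over the other rapidities gives

$$
\frac\eta2\sum_{k+l\ge1}\binom{k+l}k\frac{(\eta u)^k\,[\eta(1-u)]^l}{k!\;l!}=\frac\eta2\Big[e^\eta I_0\big(2\eta\sqrt{u(1-u)}\big)-1\Big].
$$

The equality follows from $\sum_j\binom kj\binom lj=\binom{k+l}k$. Of the monotonic ladders only the single emission survives as $t_b\to t_a$. It adds the constant $\eta$, which gives (17). ∎

The ratio of the density at the centre to that at the ends is exactly 1 for BFKL. From (17) it is 1.04, 1.19 and 2.13 at $\eta=0.5$, 1 and 2. The difference is modest at HERA and large for longer ladders.

Two qualifications apply to a measurement. The unregulated Green function at equal momenta is finite only for $\eta>\frac12$. A running coupling or a fixed jet threshold breaks the scale invariance on which the uniform law rests.

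## 5 Discussion

In [3] two DGLAP chains were found to be sufficient for a set of HERA measurements, and were expected to differ from BFKL once the ladders become long. We have shown that this expectation is correct for chains of any finite order, but that the limitation does not come from having only two chains. If the hard scale is that of the hardest propagator and the splitting function is resummed, two chains and the hard factor (10) give the leading logarithmic ladder exactly. For inclusive forward jets the simpler factor (12) is accurate to better than 10% for $\eta\ge0.5$, and its error falls as a power of $x$.

The results have different ranges of validity. The decomposition (8) allows a running coupling and holds for complete final states. The closed formula (9) requires fixed coupling. Its form integrated over the rapidity of the hard scattering extends to the shifted kernel of Section 2.3. Results 2 to 4 refer to the leading logarithmic gluon ladder at fixed coupling.

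The full next-to-leading kernel, quarks inside the ladder and hadronization have not been treated. In particular, (14) bounds the difference between two calculations and not the distance of either from the data.

Within these limits, a successful resolved photon description is no evidence against BFKL dynamics, since the BFKL ladder itself has that form. The experimental question is whether the higher order terms inside the chains are needed. Section 4 gives two quantities which depend on them.
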